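\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\e}{\mathrm e}

\title[Self-avoiding walk on the gasket]{Asymptotic properties of the uniform self-avoiding walk on the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an equivalent for the number of self-avoiding walks of length $n$ on the infinite Sierpi\'nski gasket graph. Averaged over the starting point, this number behaves like $\mu^n n^{\gamma-1}$ times a periodic function of $\log n$, where $\gamma=1.3752\ldots$ is the exponent obtained by Dhar's renormalization argument of 1978. From any fixed vertex the exponent is $1.3205\ldots$ instead. In both cases we prove that the periodic function is not constant. We obtain a strong ratio theorem, and deduce that the uniform walk of length $n$ converges locally to an infinite self-avoiding walk. We also identify its scaling limits and give an equivalent for the moments of its displacement. The proofs treat a walk of given length as a super-critical Galton-Watson tree conditioned on the size of a distant generation.
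\end{abstract}

\maketitle

\section{Introduction}

Let $c_n$ be the number of self-avoiding walks of length $n$ from a given vertex of an infinite graph. The classical conjectures, see Madras and Slade \cite{MS}, are that $c_n$ is of order $\mu^n n^{\gamma-1}$, that $c_{n+1}/c_n$ converges, that the uniform walk travels a distance of order $n^\nu$, and that it has a local limit and a scaling limit. On $\Z^d$ with $d\geq5$, where $\gamma=1$ and $\nu=1/2$, they were proved by Hara and Slade \cite{HS}.

The Sierpi\'nski gasket is a standard test case with non-trivial exponents. Dhar \cite{Dh} wrote renormalization equations on a closely related lattice and read off $\nu=0.7986\ldots$ and $\gamma=1.3752\ldots$ from the behavior of generating functions near a fixed point. See Rammal, Toulouse and Vannimenus \cite{RTV} for the gasket itself, and Sumedha and Dhar \cite{SD} for a discussion of log-periodic oscillations and of the role of the starting point.

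The rigorous theory began with Hattori, Hattori and Kusuoka \cite{HHK}. They considered walks joining two corners of a large triangle, with weight $z$ per step, found the critical value $z_c=1/\mu$ and proved the weak convergence of the rescaled length. The scaling limit of this model, in which the length is random, is due to Hattori and Hattori \cite{HH}. For the uniform walk $\omega$ of fixed length $n$, Hattori and Kusuoka \cite{HK} proved that $c_n\mu^{-n}$ lies between two powers of $n$ and that the mean square displacement is $n^{2\nu+o(1)}$; see \cite{HHK3,HT} for gaskets of higher dimension. To our knowledge these are the sharpest results on the uniform walk. They leave open the existence of $\gamma$, the exact order of the displacement, the ratio limit, and the local and scaling limits. We settle these questions here.

\subsection{The main results}

Let $G_0$ be the triangle with vertices $O=(0,0)$, $e_1=(1,0)$ and $e_2=(1/2,\sqrt3/2)$, seen as a graph. Set $G_{r+1}=G_r\cup(G_r+2^re_1)\cup(G_r+2^re_2)$ and $G=\bigcup_r G_r$. A \emph{walk} is a path in $G$ which visits no vertex twice, and its length is its number of edges. For a finite walk $\eta$, possibly reduced to a vertex, $c_n(\eta)$ denotes the number of walks of length $n$ which begin with $\eta$. The number of walks per site is
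\[
\bar c_n=\lim_{r\to\infty}\frac1{\sharp G_r}\sum_{v\in G_r}c_n(v),
\]
where $\sharp G_r=(3^{r+1}+3)/2$ is the number of vertices. We set
\[
p=\frac{\sqrt5-1}2,\qquad \lambda=2+p^2=\frac{7-\sqrt5}2,\qquad \Lambda=2+3p^2=\frac{13-3\sqrt5}2,
\]
\[
\nu=\frac{\log2}{\log\lambda}=0.7986\ldots,\quad
\gamma_0=\frac{\log\Lambda}{\log\lambda}=1.3205\ldots,\quad
\gamma=\frac{\log(\Lambda^2/3)}{\log\lambda}=1.3752\ldots
\]
A function $\Psi$ on $(0,\infty)$ is called \emph{$\lambda$-periodic} if $\Psi(\lambda x)=\Psi(x)$ for all $x$. The constant $\mu\approx2.288$ is defined in Lemma \ref{lem:crit}.

\begin{theo}\label{th:count}
There are continuous positive $\lambda$-periodic functions $\Psi$ and $\bar\Psi$, and positive numbers $H(v)$, such that the following holds as $n\to\infty$.
\begin{itemize}
\item \textbf{Fixed root:} for every vertex $v$, we have $c_n(v)\sim H(v)\,\Psi(n)\,\mu^n\,n^{\gamma_0-1}$.
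\item \textbf{Averaged root:} we have $\bar c_n\sim\bar\Psi(n)\,\mu^n\,n^{\gamma-1}$.
\end{itemize}
Neither $\Psi$ nor $\bar\Psi$ is constant.
\end{theo}

Thus Dhar's exponent does govern the coefficients $\bar c_n$, but a pure power law is false.

Under $\P_n$, let $\omega$ be uniform among the walks of length $n$ from $O$, extended to $[0,n]$ by linear interpolation.

\begin{theo}\label{th:limit}
\leavevmode
\begin{itemize}
\item \textbf{Local limit:} for every vertex $v$, the uniform walk of length $n$ from $v$ converges, in the sense of finite-dimensional distributions, to a random infinite walk.
\item \textbf{Scaling limits:} there is a weakly continuous $\lambda$-periodic family $(Q^x,x>0)$ of probability measures on $C([0,1],\R^2)$ such that the Prokhorov distance between $Q^n$ and the law of $(n^{-\nu}\omega(nt),\,t\in[0,1])$ under $\P_n$ tends to $0$.
\item \textbf{Displacement:} for every $b>0$, there is a continuous positive $\lambda$-periodic function $\Phi_b$ such that $\E_n[|\omega(n)|^b]\sim\Phi_b(n)\,n^{b\nu}$.
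\end{itemize}
\end{theo}

The laws $Q^x$ are described by \eqref{eq:skel}. We do not determine whether $\Phi_b$ is constant, and we do not treat gaskets of higher dimension.

\subsection{Strong ratio theorem for the self-avoiding walk}

\begin{theo}\label{th:ratio}
For every finite walk $\eta$ there is $H(\eta)\in[0,\infty)$ such that, for all $k\in\Z$,
\[
\lim_{n\to\infty}\frac{c_{n+k}(\eta)}{c_n(O)}=\mu^kH(\eta).
\]
We have $H(\eta)>0$ if and only if $\eta$ can be extended to an infinite walk. In particular $c_{n+1}(v)/c_n(v)\to\mu$ for every vertex $v$.
\end{theo}

The first part of Theorem \ref{th:limit} follows at once. The uniform walk from $v$ begins with $\eta$ with probability $c_n(\eta)/c_n(v)$, which tends to $H(\eta)/H(v)$. There are finitely many $\eta$ of each length, so these limits form a consistent family of probability distributions.

\subsection{Link with conditioned Galton-Watson trees}

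Abraham and Delmas \cite{AD} condition a super-critical Galton-Watson (GW) tree on the size of a distant generation. They express the law of the first generations as a ratio of point probabilities, and evaluate it with a local limit theorem. In the moderate regime the limit is the tree $\tau^\theta$, that is, the GW tree conditioned on its martingale limit $W$ being equal to $\theta$.

We follow this scheme. A crossing of a triangle splits into two or three crossings of triangles of half the size. This defines a tree, and the length of the walk plays the role of the size of its last generation. Fixing the length therefore produces $\tau^\theta$, see Remark \ref{rem:tau}. Our local limit theorem is proved by the Fourier method of Dubuc and Seneta \cite{DS}. Two features are absent from the GW setting: neighboring triangles interact through their common corner, and the free ends of the walk carry a weight which grows exponentially with the level.

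The main terms of the relations for $S,A,B,D,E$ in Lemma \ref{lem:rec} are those of \cite{Dh}. Equation \eqref{eq:XY}, the critical point and the weak limit of the crossing length are in \cite{HHK}; we include short proofs. Periodic amplitudes for scalar functional equations were obtained by Odlyzko \cite{Od} for 2-3 trees and by Grabner and Woess \cite{GW} for the simple random walk on the gasket. In that setting it is a classical idea to detect oscillations at another preimage of the fixed point. Our equation is vector-valued, so we also have to exclude a cancellation.

\subsection{Organization of the paper}

Section \ref{sec:not} contains the combinatorics. Section \ref{sec:crit} states two estimates on the generating functions and derives the local limit theorem. We count the walks in Section \ref{sec:count}, study the rescaled walk in Section \ref{sec:scal}, and show in Section \ref{sec:osc} that the amplitudes oscillate. The two estimates are proved in Section \ref{sec:anc}.

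\section{Notations}\label{sec:not}

The letter $C$ denotes finite constants which may change from line to line. We write $[z^n]P$ for the coefficient of $z^n$ in $P$, and $P\preceq P'$ if $P'-P$ has non-negative coefficients.

\subsection{Cells and configurations}

An \emph{$r$-cell} is one of the translates of $G_r$ which make up $G$. It has three corners and the symmetries of a triangle. Each edge lies in exactly one $r$-cell. Two $r$-cells share at most one vertex, which is a corner of both, and no vertex lies in three $r$-cells. At level $r$, a walk is cut into \emph{pieces}, its maximal sub-walks with all edges in one $r$-cell. Consecutive pieces meet at a corner, called a \emph{junction}.

Inside a cell, a \emph{crossing} is a walk from a given corner to another given corner. A \emph{tail} is a walk of positive length from a given corner, with a free end. We use the following generating polynomials for an $r$-cell, where $z$ marks the total length:
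\begin{itemize}
\item $S_r$ counts crossings and $A_r$ counts tails;
\item $B_r$ counts vertex-disjoint pairs made of a crossing and a tail from the third corner;
\item $D_r$ counts vertex-disjoint pairs of tails from two given corners.
\end{itemize}
The corners given in these definitions are \emph{prescribed}. Any other corner which is visited is a \emph{contact}. We write $S_r=X_r+Y_r$, where $Y_r$ counts the crossings with a contact. We let $A_r^*$ count the tails with a contact at a given corner. We let $6E_r$ count the walks in $G_{r+1}$ which have edges in at least two $r$-cells.

Call $2^re_1$ and $2^re_2$ the \emph{exits} of $G_r$. Given a finite walk $\eta$, fix $h$ such that $\eta$ lies in $G_h$ and avoids its exits. For $r\geq h$, we define in $G_r$:
\begin{itemize}
\item $A_r^\eta$, which counts the walks of positive length beginning with $\eta$;
\item $S_r^\eta$, which counts those ending at an exit, this exit being prescribed;
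\item $B_r^\eta$, which counts vertex-disjoint pairs made of a walk of the latter kind and a tail from the other exit.
\end{itemize}
For $\eta=O$ these are $A_r$, $2S_r$ and $2B_r$.

Let $P$ be the generating polynomial of one of these families. Sort the configurations according to their prescribed corners and their contacts, and let $\|P\|(z)$ be the sum of the moduli at $z$ of the generating polynomials of the classes. Thus $|P(z)|\leq\|P\|(z)\leq P(|z|)$, and for instance $\|S_r\|=|X_r|+|Y_r|$.

\subsection{The recursions}

We set
\[
f(x)=x^2+x^3,\qquad M(x)=\begin{pmatrix}1+2x+2x^2&2x^2\\x^2&3x^2\end{pmatrix}.
\]
As $p+p^2=1$, we have $f(p)=p$ and $f'(p)=\lambda$. The matrix $M(p)$ has eigenvalues $\Lambda$ and $1$, and $(p^2,-1)^T$ is an eigenvector for $1$. In the next lemma the index $r$ is omitted on the right-hand sides.

\begin{lem}\label{lem:rec}
We have $X_0=z$, $Y_0=z^2$ and
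\begin{equation}\label{eq:XY}
X_{r+1}=S^2+X^2(X+2Y),\qquad Y_{r+1}=XY(X+2Y),
\end{equation}
that is, $S_{r+1}=f(S)-SY^2$ and $Y_{r+1}=Y(S^2-Y^2)$. We also have
\begin{equation}\label{eq:star}
A^*_{r+1}\preceq(S+S^2)A^*+SY(A+2B),
\end{equation}
as well as
\begin{align}
(A_{r+1},B_{r+1})^T&\doteq M(S)\,(A,B)^T,\label{eq:AB}\\
D_{r+1}&\doteq(1+2S)A^2+4SAB+6SB^2+f'(S)D,\label{eq:D}\\
E_r&\doteq(1+S)A^2+S^2D,\label{eq:E}\\
S^\eta_{r+1}&\doteq(S+S^2)S^\eta,\label{eq:Se}\\
B^\eta_{r+1}&\doteq S(A+2B)S^\eta+S^2B^\eta,\label{eq:Be}\\
A^\eta_{r+1}-A^\eta_r&\doteq(1+S)AS^\eta+S^2B^\eta.\label{eq:Ae}
\end{align}
Here $P\doteq P'$ stands for the two following properties.
\begin{itemize}
\item[(i)] We have $0\preceq P'-P\preceq CP''$, where $P''$ is the sum of the monomials obtained from those of $P'$ by replacing one factor $S$ by $Y$, or one factor $A$ by $A^*$. In \eqref{eq:AB} and \eqref{eq:Se} only the first kind of replacement is needed.
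\item[(ii)] The quantity $\|P\|$ is at most the expression $P'$ with $\|\cdot\|$ applied to every factor.
\end{itemize}
\end{lem}

\begin{proof}
Label the corners of an $(r+1)$-cell $1,2,3$, and give each of its three subcells the label of the corner it contains. The \emph{itinerary} of a walk is the word listing the subcells of its pieces. The subcells meet at three midpoints. Each midpoint is a junction at most once, and this leaves only the itineraries listed below.

Given the itineraries, choose a configuration of the required kind in each subcell. The union is self-avoiding unless some midpoint is a contact for both subcells containing it. We call this a \emph{conflict}. Configurations of kind $B$ or $B^\eta$ have no contact at a midpoint, and at most one subcell is of kind $D$ or $S^\eta$. So a conflict involves a subcell of kind $S$ or $A$ with a contact. In \eqref{eq:AB} and \eqref{eq:Se}, only one of the subcells used is not of kind $S$. This gives (i). The presence of a conflict and the class of the union depend only on the itineraries and on the classes of the chosen configurations. This gives (ii).

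It remains to list the itineraries and their monomials.

A crossing from $1$ to $2$ has itinerary $12$ or $132$. In the second case, subcells $1$ and $2$ cannot both have a contact, and the crossing has a contact exactly when subcell $3$ has one. This gives \eqref{eq:XY}.

A tail from $1$ has itinerary $1$ (monomial $A$), $12$ or $13$ ($SA$), $123$ or $132$ ($S^2A$), $1231$ or $1321$ ($S^2B$). Requiring a visit to corner $2$ gives \eqref{eq:star}. For a crossing from $2$ to $3$ with a tail from $1$, the possibilities are $(23;1)$, with monomial $S^2A$, and $(23;12)$, $(23;13)$, $(213;1)$, each with monomial $S^2B$. This gives \eqref{eq:AB}.

For two tails from $1$ and $2$, the pairs $(1;2)$ and $(13;23)$ give $A^2$ and $S^2D$. The other pairs are the following and their mirror images:
\[
\begin{array}{llll}
(13;2):SA^2,&(12;2):SD,&(132;2):S^2D,&(12;23):SAB,\\
(123;2):SAB,&(12;231):SB^2,&(1231;2):SB^2,&(1321;2):SB^2.
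\end{array}
\]
This gives \eqref{eq:D}. Up to the six permutations of the labels, a walk counted by $6E_r$ has itinerary $12$, $123$ or $1231$. Reading its first piece backwards as a tail gives \eqref{eq:E}.

Finally, let subcell $1$ be $G_r$. By symmetry, consider a walk beginning with $\eta$ whose second piece is in subcell $2$. The itineraries $12$, $123$, $1231$ give \eqref{eq:Ae}. If the walk ends at an exit, its itinerary is $12$ or $123$, which gives \eqref{eq:Se}. Adding a tail from the other exit, we find $(12;3)$, $(12;32)$, $(123;2)$ and $(12;31)$, with monomials $SAS^\eta$, $SBS^\eta$, $SBS^\eta$ and $S^2B^\eta$. This gives \eqref{eq:Be}.
\end{proof}

\subsection{The Galton-Watson process}

Let $(Z_r)$ be the GW process started from one individual, in which an individual has two children with probability $p$ and three with probability $p^2$. Its generating function is $f(px)/p$ and its mean is $\lambda$. We use the following classical facts from Harris \cite{Ha} and Dubuc \cite{Du}, see also \cite[Section 4]{AD}. The limit $W=\lim\lambda^{-r}Z_r$ has mean $1$ and all exponential moments. It has a density $w$, which is continuous and positive on $(0,\infty)$. We set $w=0$ on $(-\infty,0]$.

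The entire function $F(s)=p\,\E[\e^{-sW}]$ then satisfies
\begin{equation}\label{eq:F}
F(\lambda s)=f(F(s)),\qquad F(0)=p,\qquad F'(0)=-p,
\end{equation}
and $|F(s)|<p$ whenever $\Re s\geq0$ and $s\neq0$.

\section{The critical weights}\label{sec:crit}

\begin{lem}\label{lem:crit}
There are $z_c>0$ and $\kappa>0$ such that
\[
0\leq S_r(z_c)-p\leq4^{-r},\qquad Y_r(z_c)\leq2^{-r},\qquad \lim_{r\to\infty}\lambda^{-r}z_cS_r'(z_c)=p\kappa.
\]
We set $\mu=1/z_c$.
\end{lem}

\begin{proof}
For $z>0$ we have $S_r^2\leq S_{r+1}\leq f(S_r)$. So $S_r(z)\to0$ if some $S_r(z)<p$, and $S_r(z)\to\infty$ if some $S_r(z)>1$. These two conditions define disjoint non-empty open subsets of $(0,\infty)$. Let $z_c$ belong to neither, and evaluate everything at $z_c$. Then $p\leq S_r\leq1$ and
\[
\frac{Y_{r+1}}{S_{r+1}}=\frac{Y_r}{S_r}\,\frac{S_r^2-Y_r^2}{S_r+S_r^2-Y_r^2}\leq\frac12\,\frac{Y_r}{S_r},
\]
so that $Y_r\leq2^{-r}$. By convexity $S_{r+1}-p\geq\lambda(S_r-p)-4^{-r}$. Iterating, and using that $S_r$ is bounded, we get $S_r-p\leq\sum_{i\geq0}\lambda^{-i-1}4^{-r-i}\leq4^{-r}$. Since $0\leq Y_r'\leq S_r'$, differentiating the recursion gives $S'_{r+1}=\lambda S_r'(1+O(2^{-r}))$. As $S_r'>0$, the last claim follows.
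\end{proof}

The typical length of a crossing of an $r$-cell is $L_r=\kappa\lambda^r$. We set
\[
z_r(s)=z_c\,\e^{-s/L_r},\qquad\text{so that}\quad z_{r+1}(\lambda s)=z_r(s).
\]
Let $B_r(z,z')$ be the refinement of $B_r$ in which $z$ marks the length of the crossing and $z'$ that of the tail. The next two propositions are proved in Section \ref{sec:anc}.

\begin{prop}\label{prop:cv}
The limit $H(\eta)=\lim_rS_r^\eta(z_c)/2p$ exists, and it is positive if and only if $\eta$ extends to an infinite walk. There are entire functions $V=(V_A,V_B)^T$ and $V_D$ such that, at $z=z_r(s)$ and locally uniformly in $s\in\C$,
\begin{gather*}
S_r\to F,\qquad Y_r\to0,\qquad \Lambda^{-r}(A_r,B_r)^T\to V,\qquad\Lambda^{-r}A_r^\eta\to H(\eta)V_A,\\
\Lambda^{-2r}D_r\to V_D,\qquad\Lambda^{-2r}E_r\to V_E:=(1+F)V_A^2+F^2V_D.
\end{gather*}
The vector $V(0)$ has positive entries, and
\begin{equation}\label{eq:V}
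\begin{aligned}
\Lambda V(\lambda s)&=M(F(s))V(s),\\
\Lambda^2V_D(\lambda s)&=\big[(1+2F)V_A^2+4FV_AV_B+6FV_B^2+f'(F)V_D\big](s).
\end{aligned}
\end{equation}
Moreover, $\Lambda^{-r}B_r(z_r(s),z_r(s'))$ converges to an entire function $V_B(s,s')$, and $V_B(s,0)\to0$ as $s\to+\infty$.
\end{prop}

By the continuity theorem, all these limits are Laplace transforms of finite measures, which are the weak limits of the weighted distributions of the lengths divided by $L_r$. We write $\fm_A$ for the measure on $\R_+$ associated with $V_A$, and $\fm_B$ for the measure on $\R_+^2$ associated with $V_B(s,s')$. The last assertion says that $\fm_B(\{0\}\times\R_+)=0$.

Let $\Pi=\{s\neq0;\ 0\leq\Re s\leq1,\ |\Im s|\leq\pi\}$. For $s\in\Pi$, set $j(s)=\min\{j\geq0;\ L_j|s|\geq1\}$. Notice that $\lambda^{j(s)}\leq C/|s|$.

\begin{prop}\label{prop:bd}
Fix $\eta$. There are $q\in(0,1)$ and $C$ such that for all $s\in\Pi$ and $r\geq j=j(s)$, we have at $z=z_c\e^{-s}$:
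\[
\|S_r\|\leq Cq^{2^{r-j}},\qquad|E_r|\leq C\Lambda^{2j},\qquad|A^\eta_{r+1}-A^\eta_r|\leq C\Lambda^jq^{2^{r-j}},
\]
where $r\geq h$ in the last inequality.
\end{prop}

We deduce a local limit theorem for the crossings.

\begin{lem}\label{lem:llt}
As $r\to\infty$, uniformly in $n\in\Z$,
\[
L_rz_c^n\,[z^n]S_r=p\,w(n/L_r)+o(1)\qquad\text{and}\qquad L_rz_c^n\,[z^n]Y_r=o(1).
\]
The function $w$ is bounded and uniformly continuous on $\R$.
\end{lem}

\begin{proof}
We have
\[
L_rz_c^n[z^n]S_r=\frac1{2\pi}\int_{|t|\leq\pi L_r}S_r(z_r(it))\,\e^{itn/L_r}dt,
\]
and similarly for $Y_r$. For $1\leq|t|\leq\pi L_r$, the integer $j=j(it/L_r)$ satisfies $j\leq r$ and $\lambda^{r-j}\geq|t|/C$. By Proposition \ref{prop:bd}, both integrands are thus bounded by $C\exp(-|t|^\nu/C)$. So $F(it)$ is integrable, and the lemma follows from Proposition \ref{prop:cv}, dominated convergence and Fourier inversion.
\end{proof}

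\begin{rem}\label{rem:tau}
Cutting a crossing at the successive levels $r-1,r-2,\ldots$ gives an ordered tree with out-degrees $2$ and $3$. Let $\mathbf t$ be such a tree with $\ell$ generations below the root and $k$ vertices in the last one. It determines the $k$ cells crossed at level $r-\ell$, and its GW probability is $p^{k-1}$. By Lemma \ref{lem:llt}, the tree of a uniform crossing of length $n\sim\theta L_r$ begins with $\mathbf t$ with a probability tending to
\[
p^{k-1}\,\lambda^\ell\,\frac{w^{*k}(\lambda^\ell\theta)}{w(\theta)}\cdot
\]
This is the law of the tree $\tau^\theta$ of \cite[Section 5]{AD}.
\end{rem}

\section{The number of walks}\label{sec:count}

We prove Theorem \ref{th:ratio} and the two equivalents of Theorem \ref{th:count}.

\subsection{The fixed root}

Let $\chi^\eta(z)=\sum_{n\geq1}c_n(\eta)z^n=\lim_rA_r^\eta(z)$. We have $|A_r^\eta(z)|\leq A_r^\eta(z_c)\leq C\Lambda^r$ for $|z|\leq z_c$. Using this for $r=\max(j(s),h)$, and Proposition \ref{prop:bd} for the later increments, we get
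\begin{equation}\label{eq:chi}
|\chi^\eta(z_c\e^{-s})|\leq C\Lambda^{j(s)}\leq C|s|^{-\gamma_0}\qquad\text{for $s\in\Pi$ with $\Re s>0$}.
\end{equation}
Fix $s$ with $\Re s>0$. For each $k$, the quantity $\Lambda^{-m}A^\eta_{m+k}(z_m(s))$ tends to $H(\eta)\Lambda^kV_A(\lambda^ks)$ as $m\to\infty$. By Proposition \ref{prop:bd}, its difference with $\Lambda^{-m}\chi^\eta(z_m(s))$ tends to $0$ as $k\to\infty$, uniformly in large $m$. Hence $\Lambda^{-m}\chi^\eta(z_m(s))\to H(\eta)\Xi(s)$, where, thanks to \eqref{eq:V},
\begin{equation}\label{eq:Xi}
\Xi(s)=\lim_{k\to\infty}\Lambda^kV_A(\lambda^ks)=\sum_{k\in\Z}\Lambda^k\big[2F(1+F)V_A+2F^2V_B\big](\lambda^ks).
\end{equation}
The series shows that $\Xi$ is the Laplace transform of a positive measure on $\R_+$. As $H(O)=1$, we have $|\Xi(s)|\leq C|s|^{-\gamma_0}$ by \eqref{eq:chi}. Since $\gamma_0>1$, this measure has the continuous density
\[
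\xi(\theta)=\frac1{2\pi}\int_\R\Xi(1+it)\,\e^{\theta(1+it)}dt.
\]
The identity $\Lambda\Xi(\lambda s)=\Xi(s)$ gives $\xi(\lambda\theta)=\lambda^{\gamma_0-1}\xi(\theta)$. The term $k=0$ in \eqref{eq:Xi} gives $\xi\geq2p\,w*\fm_A$, which is positive for large $\theta$. So $\xi$ is positive on $(0,\infty)$.

Cauchy's formula reads
\begin{equation}\label{eq:cauchy}
L_m\Lambda^{-m}z_c^nc_n(\eta)=\frac1{2\pi}\int_{|t|\leq\pi L_m}\Lambda^{-m}\chi^\eta(z_m(1+it))\,\e^{(1+it)n/L_m}dt.
\end{equation}
By \eqref{eq:chi} and dominated convergence, we get as $m\to\infty$, uniformly for $n/L_m$ bounded:
\begin{equation}\label{eq:cn}
L_m\Lambda^{-m}z_c^nc_n(\eta)=H(\eta)\,\xi(n/L_m)+o(1).
\end{equation}
The function $\Psi(x)=\kappa^{-1}x^{1-\gamma_0}\xi(x/\kappa)$ is continuous, positive and $\lambda$-periodic. Choosing $m$ with $L_m\leq n<L_{m+1}$, we obtain
\[
c_n(\eta)=\mu^nn^{\gamma_0-1}\big(H(\eta)\Psi(n)+o(1)\big).
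\]
Every vertex is the start of an infinite walk, so $H(v)>0$ and the first equivalent of Theorem \ref{th:count} holds. Since $\Psi(n+k)/\Psi(n)\to1$, Theorem \ref{th:ratio} follows as well.

\subsection{The averaged root}

Let $N_r$ count all walks of positive length in $G_r$, so that $N_{r+1}=3N_r+6E_r$. For fixed $n$, the number of walks of length $n$ which start in $G_r$ and leave it is bounded in $r$, and so is $[z^n]E_r$. Hence $\bar c_n$ is well defined, and
\[
\bar\chi(z):=\sum_{n\geq1}\bar c_nz^n=\frac23N_0(z)+\frac43\sum_{r\geq0}3^{-r}E_r(z).
\]
By Propositions \ref{prop:cv} and \ref{prop:bd}, we have $|E_r(z_c\e^{-s})|\leq C\Lambda^{2\min(r,j(s))}$ on $\Pi$. As $\Lambda^2>3$, this gives $|\bar\chi(z_c\e^{-s})|\leq C|s|^{-\gamma}$. By dominated convergence it also gives, for $\Re s>0$,
\begin{equation}\label{eq:Xibar}
\lim_{m\to\infty}(\Lambda^2/3)^{-m}\bar\chi(z_m(s))=\bar\Xi(s):=\frac43\sum_{k\in\Z}(\Lambda^2/3)^kV_E(\lambda^ks).
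\end{equation}
Since $\gamma>1$, the previous argument applies with $\Lambda^2/3$ in place of $\Lambda$. The function $\bar\Xi$ is the Laplace transform of a continuous function $\bar\xi$ with $\bar\xi(\lambda\theta)=\lambda^{\gamma-1}\bar\xi(\theta)$. This function is positive because $\bar\xi\geq p\,w*\fm_A*\fm_A$. Cauchy's formula gives the second equivalent of Theorem \ref{th:count}, with $\bar\Psi(x)=\kappa^{-1}x^{1-\gamma}\bar\xi(x/\kappa)$.

\section{Convergence of the rescaled walk}\label{sec:scal}

We complete the proof of Theorem \ref{th:limit}. In this section $n$ and $m$ tend to infinity with $n/L_m\to\theta\in(0,\infty)$.

Apply \eqref{eq:cauchy} to $\chi^O-A_{m+\ell}$ instead of $\chi^\eta$. Since $j((1+it)/L_m)\leq m$, Proposition \ref{prop:bd} bounds the integrand by $Cq^{2^\ell}|1+it|^{-\gamma_0}$. Dividing by \eqref{eq:cn}, we get
\begin{equation}\label{eq:tight}
\P_n(\omega\text{ leaves }G_{m+\ell})\leq Cq^{2^\ell}\qquad\text{for all }\ell\geq0.
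\end{equation}

\subsection{The skeletons}

Cut $\omega$ at level $j$ into pieces numbered $0,\ldots,K$. Piece $i$ starts at a corner $v_i$ and lies in a cell $T_i$. The \emph{skeleton} is the sequence $\Sigma=(v_0,T_0,\ldots,v_K,T_K)$, rescaled by $2^{-j}$. The $v_i$ are distinct, $v_0=O$, and consecutive cells are different. The set of rescaled sequences with these properties does not depend on $j$.

The pieces $0,\ldots,K-1$ are crossings. They lie in distinct cells, as a cell has only three corners. The last piece is a tail. It is either alone in its cell, or shares it with one crossing $i_0<K-1$. Let $I$ be the set of the crossings which are alone in their cells.

For $K\geq1$ and $x>0$, we define a finite measure $\fm_\Sigma^x$ on the vectors $(t_0,\ldots,t_K)$ with sum $x$ by
\[
\fm_\Sigma^x=p\,w(t_{K-1})\prod_{i\in I\setminus\{K-1\}}p\,w(t_i)\,dt_i\ \times
\begin{cases}\fm_A(dt_K)&\text{if the tail is alone},\\ \fm_B(dt_{i_0},dt_K)&\text{otherwise},\end{cases}
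\]
where $t_{K-1}=x-\sum_{i\neq K-1}t_i$.

\begin{lem}\label{lem:skel}
Let $\Sigma$ be a skeleton with $K\geq1$. Let $n_0,\ldots,n_K$ be the lengths of the pieces at level $j$. If $j\to\infty$ and $n/L_j\to x\in(0,\infty)$, then we have the weak convergence
\begin{equation}\label{eq:skel}
\P_n\big(\text{the skeleton is }\Sigma,\ (n_0,\ldots,n_K)/L_j\in\cdot\,\big)\longrightarrow\frac{\fm^x_\Sigma}{\xi(x)}\cdot
\end{equation}
\end{lem}

\begin{proof}
Choose a configuration of the required kind in each cell of $\Sigma$, with total length $n$, and give this choice the weight $L_j\Lambda^{-j}z_c^n$. Sum first over the crossing $K-1$, whose length is imposed by the others. By Lemma \ref{lem:llt} it contributes $p\,w(n_{K-1}/L_j)+o(1)$, uniformly. The weighted distribution of the other rescaled lengths, divided by $\Lambda^j$, is a product of measures which converge weakly by Proposition \ref{prop:cv}. So the weighted distribution of all the rescaled lengths tends to $\fm_\Sigma^x$.

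These choices correspond bijectively to the walks with skeleton $\Sigma$, except for those in which a corner is a contact for two cells. In that case some crossing $i\in I$ has a contact. The total weight of such choices tends to $0$: use the second estimate of Lemma \ref{lem:llt} if $i=K-1$, and $Y_j(z_c)\to0$ otherwise. We conclude by dividing by \eqref{eq:cn}.
\end{proof}

\subsection{The scaling limits and the moments}

Set $\omega_n(t)=2^{-m}\omega(nt)$. Fix $k\geq0$ and take $j=m-k$, so that $x=\lambda^k\theta$. Let $\omega_n^{(k)}$ be the curve which agrees with $\omega_n$ at the starting times of the pieces, is linear between them, and is constant after the last one. A $j$-cell has diameter $2^j$, so
\begin{equation}\label{eq:approx}
\sup_{t\in[0,1]}|\omega_n(t)-\omega_n^{(k)}(t)|\leq2^{-k}.
\end{equation}
Given $\Sigma$, the curve $\omega_n^{(k)}$ is a function of the rescaled lengths. This function is continuous wherever $t_0,\ldots,t_{K-1}$ are positive, which holds $\fm_\Sigma^x$-almost everywhere. By \eqref{eq:tight}, finitely many skeletons carry all but an arbitrarily small probability. Lemma \ref{lem:skel} then shows that $\P_n(K=0)$ converges, and on this event $\omega_n^{(k)}$ is constant equal to $O$. Thus $\omega_n^{(k)}$ converges in distribution, and its limit depends only on $k$ and $\theta$.

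By \eqref{eq:approx}, the laws of $\omega_n$ form a Cauchy sequence for the Prokhorov distance, which is complete. As $2^mn^{-\nu}\to(\kappa\theta)^{-\nu}$, the law of $n^{-\nu}\omega(n\,\cdot)$ converges to a limit which depends only on $\theta$. We denote it by $Q^{\kappa\theta}$. Replacing $m$ by $m-1$ shows that $Q$ is $\lambda$-periodic. The convergence holds along every sequence with $n/L_m\to\theta$, so a diagonal argument shows that $Q$ is continuous. Finally, every sequence of integers tending to infinity has a subsequence along which $n/L_m$ converges in $[1,\lambda]$, for suitable $m$. This proves the second part of Theorem \ref{th:limit}.

By \eqref{eq:tight}, the variables $n^{-\nu}|\omega(n)|$ have uniformly exponential tails. The same argument therefore gives $n^{-b\nu}\E_n[|\omega(n)|^b]=\Phi_b(n)+o(1)$, where $\Phi_b(x)=\int|y(1)|^bQ^x(dy)$ is continuous and $\lambda$-periodic. A skeleton with $K=1$ has limiting probability $p\,(w*\fm_A)(\lambda^k\theta)/\xi(\lambda^k\theta)$, which is positive for large $k$, and it forces $|\omega_n(1)|\geq2^{-k-1}$. Hence $\Phi_b$ is positive, and Theorem \ref{th:limit} is proved.

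\section{Oscillation of the amplitudes}\label{sec:osc}

We prove the last assertion of Theorem \ref{th:count}. Consider the open set
\[
\Omega=\{s\in\C;\ |F(\lambda^ks)|<p\text{ for some }k\geq0\}.
\]
It is invariant under multiplication by $\lambda^{\pm1}$ and does not contain $0$. On $\Omega$, the sequence $F(\lambda^ks)$ tends to $0$ doubly exponentially fast, locally uniformly. By \eqref{eq:V}, the sequences $\Lambda^kV(\lambda^ks)$ and $\Lambda^{2k}V_D(\lambda^ks)$, $k\geq0$, are then locally bounded. So the series \eqref{eq:Xi} and \eqref{eq:Xibar} define holomorphic functions on $\Omega$.

Let $\Omega_0$ be the connected component of $\Omega$ which contains $(0,\infty)$. If $\Psi$ were constant, then $\Xi(s)$ would be proportional to $s^{-\gamma_0}$ on $(0,\infty)$. By analytic continuation, $|s|^{\gamma_0}|\Xi(s)|$ would be constant on $\Omega_0$. The same holds for $\bar\Psi$, $\bar\Xi$ and $\gamma$. It is therefore enough to find $u_m\in\Omega_0$ with $|u_m|\to\infty$ such that $\Xi(u_m)$ and $\bar\Xi(u_m)$ have non-zero limits.

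\subsection{A second preimage of the fixed point}

The critical values of $f$ are real. So the inverse of $f:(0,\infty)\to(0,\infty)$ extends to a holomorphic inverse branch $g$ on $U=\C\setminus(-\infty,0]$. Since $f(\R)\subset\R$ and $g'(p)=1/\lambda>0$, the map $g$ sends each of the upper and lower half-planes into itself. By continuity, for $y$ in the upper half-plane,
\begin{equation}\label{eq:arg}
2\arg g(y)+\arg(1+g(y))=\arg y.
\end{equation}
The domain $U$ is conformally a disc, $g(p)=p$ and $|g'(p)|<1$. By the Schwarz lemma, the iterates $g_k$ converge to $p$ locally uniformly.

Let $F^{-1}$ be the local inverse of $F$ with $F^{-1}(p)=0$. By \eqref{eq:F}, the number $\sigma(y)=\lambda^kF^{-1}(g_k(y))$ does not depend on $k$ for large $k$. The function $\sigma$ is holomorphic on $U$, positive on $(0,p)$, and satisfies $F(\lambda^{-k}\sigma(y))=g_k(y)$ for all $k\geq0$.

Set $\zeta=\e^{4i\pi/5}$. Then $f(\zeta)=2\cos(2\pi/5)=p$ and $f'(\zeta)\neq0$. For $t$ near $0$, let $y_t$ be the holomorphic solution of $f(y_t)=F(t)$ with $y_0=\zeta$, and set $\phi(t)=\lambda\sigma(y_t)$. Then $F\circ\phi=F$. Moreover $\phi(0)\neq0$, because $F(\sigma(\zeta))=\zeta\neq p$.

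\begin{lem}\label{lem:access}
For small $t>0$ we have $\phi(t)\in\Omega_0$.
\end{lem}

\begin{proof}
The function $x\mapsto|f(x\zeta)|^2=x^4(1-x/p+x^2)$ is increasing on $[0,1]$, since the polynomial $4-5x/p+6x^2$ has no real root. Consider the path which follows the circle from $p/2$ to $p\zeta/2$ in the upper half-plane, and then the ray up to $\zeta$, with $\zeta$ excluded. We have $|f|<p$ on it. Let $N$ be a neighborhood of $\zeta$ which $f$ maps biholomorphically onto a small disc centered at $p$. The set $N\cap\{|f|<p\}$ is connected, meets the path, and contains $y_t$ for small $t>0$. The union of this set and the path is mapped by $\lambda\sigma$ onto a connected subset of $\Omega$, which contains the positive number $\lambda\sigma(p/2)$.
\end{proof}

\subsection{Absence of cancellation}

By \eqref{eq:V}, the vector $V(0)$ is an eigenvector of $M(p)$ for $\Lambda$. We define $a\in\C$ by
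\[
V(\phi(0))-aV(0)\in\C\,(p^2,-1)^T.
\]

\begin{lem}\label{lem:a}
We have $a\neq0$.
\end{lem}

\begin{proof}
Set $x_k=g_k(\zeta)$, $\alpha_k=\arg x_k$ and $\beta_k=\arg(1+x_k)$. By \eqref{eq:arg} we have $2\alpha_k+\beta_k=\alpha_{k-1}$, so $0<\beta_k<\alpha_k<\pi/2$ for $k\geq1$. We also have $|x_k|\geq p$, since $f$ maps the disc $\{|x|<p\}$ into itself.

The sine rule in the triangle $0,1,1+x_k$ gives $|x_k|=\sin\beta_k/\sin(\alpha_k-\beta_k)$. If we had $\beta_k<\alpha_k/3$ for some $k\geq1$, we would get $|x_k|<1/(2\cos\beta_k)<1/\sqrt3<p$. Hence $\beta_k\geq\alpha_k/3$ and $\alpha_k\leq\frac37\alpha_{k-1}$. It follows that
\begin{equation}\label{eq:sum}
\sum_{k\geq1}2(\alpha_k-\beta_k)\leq\frac43\sum_{k\geq1}\Big(\frac37\Big)^k\alpha_0=\frac{4\pi}5\cdot
\end{equation}

Let $\rho_k$ be the value of $V_B/V_A$ at $\lambda^{-k}\sigma(\zeta)$. For large $k$, both coordinates of $V$ are non-zero there, and $\arg\rho_k\to0$. By \eqref{eq:V},
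\[
\frac1{\rho_{k-1}}=\frac23+\frac{(1+1/x_k)^2+1/3}{1+3\rho_k}\cdot
\]
Adding a positive number to a point of $U$ does not increase the modulus of its argument, and $\arg(1+1/x_k)=\beta_k-\alpha_k$. Therefore
\[
|\arg\rho_{k-1}|\leq|\arg\rho_k|+2(\alpha_k-\beta_k)
\]
as long as the right-hand side is less than $\pi$, and both coordinates of $V$ then remain non-zero. With \eqref{eq:sum}, a backward induction gives $V_A(\sigma(\zeta))\neq0$ and $|\arg\rho_0|\leq4\pi/5$.

If $a=0$, then $V_A+p^2V_B$ vanishes at $\phi(0)$. Since $\Lambda V(\phi(0))=M(\zeta)V(\sigma(\zeta))$, this means that
\[
-\Lambda\rho_0=\zeta^{-2}+2\zeta^{-1}+2+p^2=1.07\ldots-i\,0.22\ldots
\]
Then $|\arg\rho_0|>\pi-1/4>4\pi/5$, a contradiction.
\end{proof}

\subsection{Conclusion}

Set $\phi_m(t)=\lambda^m\phi(\lambda^{-m}t)$. We have $F\circ\phi_m=F$ and $\phi_{m+1}(\lambda t)=\lambda\phi_m(t)$. So \eqref{eq:V} gives
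\[
\Lambda V(\phi_{m+1}(\lambda t))=M(F(t))\,V(\phi_m(t)),
\]
and the corresponding relation for $V_D$. Iterate these relations, and use that $F(\lambda^{-k}t)=p+O(\lambda^{-k})$, that $M(p)/\Lambda$ has norm $1$ for a suitable norm, and that $f'(p)<\Lambda^2$. This shows that $V$ and $V_D$ are bounded at the points $\lambda^{k}\phi_m(t)$, uniformly for $k\leq0$, large $m$ and $t$ in a compact set.

Moreover $V(\phi_m(0))=(M(p)/\Lambda)^mV(\phi(0))$ tends to $aV(0)$. Lemma \ref{lem:prop} below gives $V\circ\phi_m-aV\to0$. The relation for $V_D$ is quadratic in $V$ and contracting at $t=0$, so the same lemma then gives $V_D\circ\phi_m-a^2V_D\to0$.

Take $u_m=\phi_m(1)$. By Lemma \ref{lem:access} it belongs to $\Omega_0$ for large $m$, and $|u_m|\to\infty$. Since $\lambda^ku_m=\phi_{m+k}(\lambda^k)$, we have for every $k\in\Z$:
\[
(F,V,V_D)(\lambda^ku_m)\longrightarrow(F,aV,a^2V_D)(\lambda^k).
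\]
Consider the series \eqref{eq:Xi} and \eqref{eq:Xibar} at $u_m$. The terms with $k\leq0$ are dominated thanks to the bound above. For $k\geq0$ we have $F(\lambda^ku_m)=F(\lambda^k)$, so by \eqref{eq:V} the terms are at most $CF(\lambda^k)$ and $C3^{-k}$ respectively. We get
\[
\Xi(u_m)\to a\,\Xi(1)\qquad\text{and}\qquad\bar\Xi(u_m)\to a^2\,\bar\Xi(1).
\]
Both limits are non-zero by Lemma \ref{lem:a}. The proof of Theorem \ref{th:count} is complete.

\section{Ancillary results}\label{sec:anc}

This section uses only Section \ref{sec:not} and Lemma \ref{lem:crit}.

\begin{lem}\label{lem:prop}
Let $(\Gamma_r)$ be a locally bounded sequence of vector-valued holomorphic functions, defined on balls of $\C^d$ centered at $0$ whose radii tend to infinity. Let $J$ be an entire matrix-valued function such that $J(0)$ has operator norm at most $1$ for some norm. Assume that $\Gamma_r(0)$ converges, and that $\Gamma_{r+1}(\lambda s)-J(s)\Gamma_r(s)$ converges for every $s$. Then $\Gamma_r$ converges locally uniformly. If the two assumed limits are zero, then $\Gamma_r\to0$.
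\end{lem}

\begin{proof}
Set $\delta(s)=\limsup_{r,r'\to\infty}|\Gamma_r(s)-\Gamma_{r'}(s)|$. We have $\delta(\lambda s)\leq|J(s)|\,\delta(s)$, and $\delta(s)\leq C|s|$ near $0$ by Cauchy's estimates. The products $\prod_{i=1}^k|J(\lambda^{-i}s)|$ are bounded in $k$. Hence $\delta=0$, and Vitali's theorem gives the local uniformity. For the last claim, argue in the same way with $\limsup_r|\Gamma_r(s)|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cv}}

\subsubsection*{First step: upper bounds}
For $z\geq z_c$, set $\delta_j=S_j(z)-S_j(z_c)$. As $S_jY_j^2$ is increasing in $z$, we have
\[
0\leq\delta_{j+1}\leq\delta_jf'(S_j(z))\leq\lambda\delta_j\exp(C4^{-j}+C\delta_j).
\]
By induction, there are $C_1$ and $\varepsilon>0$ such that $\delta_j\leq C_1\lambda^j\delta_0$ as long as $\lambda^j\delta_0\leq\varepsilon$.

Fix $u\geq0$ and take $z=z_r(-u)$, so that $\delta_0\leq C\lambda^{-r}$. The previous bound covers all $j\leq r$ but a bounded number, and for these we use $S_{j+1}\leq f(S_j)$. We obtain
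\[
S_j(z)\leq p\,\big(1+C4^{-j}+C\lambda^{j-r}\big)\qquad\text{for }j\leq r,
\]
where the sum over $j\leq r$ of the corrections is bounded. Insert this bound in \eqref{eq:AB}--\eqref{eq:Ae}, and use $p+p^2=1$, $p^2<1<\Lambda$ and $\lambda<\Lambda^2$. For $j\leq r$ we get, at $z=z_r(-u)$,
\begin{equation}\label{eq:up}
S_j+S_j^\eta\leq C,\qquad A_j+B_j+A_j^\eta+B_j^\eta\leq C\Lambda^j,\qquad D_j+E_j\leq C\Lambda^{2j}.
\end{equation}
All coefficients are non-negative, so the normalized functions in the proposition are locally bounded.

\subsubsection*{Second step: the contacts}
By \eqref{eq:star}, \eqref{eq:up} and Lemma \ref{lem:crit}, we have $A_r^*(z_c)\leq C(\Lambda/2)^r$. If $0\preceq P\preceq P'$, the Cauchy-Schwarz inequality gives $|P(z_r(s))|^2\leq P(z_c)P'(z_r(-2|s|))$. So $Y_r(z_r(s))$ and $\Lambda^{-r}A_r^*(z_r(s))$ tend to $0$ locally uniformly. By property (i) of Lemma \ref{lem:rec}, the relations \eqref{eq:AB}--\eqref{eq:Ae}, taken at $z_r(s)$ and normalized as in \eqref{eq:up}, are equalities up to $o(1)$.

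\subsubsection*{Third step: the crossings}
Set $F_r(s)=S_r(z_r(s))$. We have $F_{r+1}(\lambda s)=f(F_r(s))+o(1)$. By Lemma \ref{lem:crit} and Cauchy's estimates, $|F_r(s)-F(s)|\leq C|s|^2+o(1)$ for $|s|\leq1$.

Fix $s$ and a large $k$. Since $F'(0)\neq0$, we can write $F_{r-k}(\lambda^{-k}s)=F(\lambda^{-k}s_r)$ with $\limsup_r|s_r-s|\leq C|s|^2\lambda^{-k}$. Applying $f$ $k$ times gives $F_r(s)=F(s_r)+o(1)$. Letting $k\to\infty$ shows that $F_r\to F$.

\subsubsection*{Fourth step: the free ends}
At $z_c$, the errors in \eqref{eq:AB} have a factor $Y_r$, and $M(p)$ has positive entries. So each coordinate of $(A_{r+1},B_{r+1})^T$ equals that of $M(p)(A_r,B_r)^T$ multiplied by $1+O(2^{-r})$. These coordinates are positive for $r\geq1$. Projecting on the two eigenvectors of $M(p)$, we see that $\Lambda^{-r}(A_r,B_r)^T$ converges to a positive eigenvector for $\Lambda$. Lemma \ref{lem:prop} with $J=M(F)/\Lambda$ gives the existence of $V$.

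By \eqref{eq:D} and $\lambda<\Lambda^2$, the sequence $\Lambda^{-2r}D_r(z_c)$ converges. Lemma \ref{lem:prop} with $J=f'(F)/\Lambda^2$ gives $V_D$. The limit of $\Lambda^{-2r}E_r$ and the equations \eqref{eq:V} follow.

The itineraries listed for $B$ give, up to errors of the same kind,
\[
B_{r+1}(z,z')\doteq S_r(z)^2A_r(z')+\big(S_r(z)^2+2S_r(z)S_r(z')\big)B_r(z,z').
\]
As $3p^2<\Lambda$, Lemma \ref{lem:prop} with $d=2$ gives $V_B(s,s')$. In the limit we get $V_B(\lambda s,0)\leq CF(s)$ for $s\geq0$, and this tends to $0$ as $s\to+\infty$.

\subsubsection*{Fifth step: the initial segment}
By \eqref{eq:Se} we have $S^\eta_{r+1}(z_c)=S^\eta_r(z_c)(1+O(2^{-r}))$. We also have $S^\eta_{r+1}\succeq S_rS_r^\eta$, since the itinerary $12$ has no conflict. So $H(\eta)$ exists, and it is positive if and only if $S_h^\eta\neq0$. This holds if $\eta$ extends to an infinite walk. Conversely, a walk in $G_h$ which ends at an exit can be continued forever along a boundary ray of $G$.

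Consider, at $z=z_r(s)$, the vector
\[
\Gamma_r(s)=\big(S_r^\eta-2H(\eta)S_r,\ \Lambda^{-r}(B_r^\eta-2H(\eta)B_r),\ \Lambda^{-r}(A_r^\eta-H(\eta)A_r)\big)^T.
\]
The linear relations \eqref{eq:Se}--\eqref{eq:Ae} hold both for $\eta$ and for $O$. Hence $\Gamma_{r+1}(\lambda s)=J(s)\Gamma_r(s)+o(1)$, where $J$ is entire and lower triangular, with diagonal $(F+F^2,F^2/\Lambda,1/\Lambda)$. The eigenvalues of $J(0)$ are the distinct numbers $1$, $p^2/\Lambda$ and $1/\Lambda$. The first coordinate of $\Gamma_r(0)$ tends to $0$, and so the other two do as well. Lemma \ref{lem:prop} gives $\Gamma_r\to0$. \qed

\subsection{Proof of Proposition \ref{prop:bd}}

On the compact set $\{\Re s\geq0,\ 1\leq|s|\leq\lambda\}$ we have $|F|<p$, and $L_js$ belongs to this set when $j=j(s)\geq1$. Since $\|S_j\|\leq|S_j|+2|Y_j|$, Proposition \ref{prop:cv} provides $q<1$ and $j_0$ such that $\|S_j\|\leq qp$ whenever $j=j(s)\geq j_0$. By \eqref{eq:XY} we have $\|S_{r+1}\|\leq f(\|S_r\|)$, and $f(xp)\leq x^2p$ for $x\in[0,1]$. This gives the first inequality when $j(s)\geq j_0$.

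If $j(s)<j_0$, then $z$ stays in a compact subset of $\{|z|\leq z_c\}\setminus\{z_c\}$. The polynomials $X_1=z^2+3z^3+3z^4$ and $Y_1=z^4+2z^5$ both have two consecutive non-zero coefficients. So on this set $|X_1(z)|\leq q^2X_1(z_c)$ and $|Y_1(z)|\leq q^2Y_1(z_c)$, after increasing $q<1$ if necessary. Every monomial in \eqref{eq:XY} has degree at least $2$ in $(X,Y)$. Hence $\|S_r\|\leq q^{2^r}S_r(z_c)$ for $r\geq1$, and the first inequality holds in all cases.

In particular $\sum_{r\geq j}\|S_r\|\leq C$. At level $j$ we bound $\|A_j\|$, $\|B_j\|$ and $\|D_j\|$ by the values at $z_c$. For $r\geq j$, property (ii) of Lemma \ref{lem:rec} gives
\[
\|A_{r+1}\|+\|B_{r+1}\|\leq(1+C\|S_r\|)(\|A_r\|+\|B_r\|),
\]
so that $\|A_r\|+\|B_r\|\leq C\Lambda^j$. Next, $\|D_{r+1}\|\leq C\Lambda^{2j}+C\|S_r\|\,\|D_r\|$, and $C\|S_r\|\leq1/2$ once $r-j$ exceeds a constant. Hence $\|D_r\|$ and $|E_r|$ are at most $C\Lambda^{2j}$.

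For the last inequality we start from level $\max(j,h)$. Since $\|S_r^\eta\|\leq S_r^\eta(z_c)\leq C$, relations \eqref{eq:Se} and \eqref{eq:Be} give
\[
\|S^\eta_{r+1}\|\leq C\|S_r\|\qquad\text{and}\qquad\|B^\eta_{r+1}\|\leq C\|S_r\|\big(\Lambda^j+\|B_r^\eta\|\big).
\]
So $\|B_r^\eta\|\leq C\Lambda^j$. By \eqref{eq:Ae} we get $|A^\eta_{r+1}-A_r^\eta|\leq C\Lambda^j(\|S_r^\eta\|+\|S_r\|)$. This is the required bound, with $\sqrt q$ in place of $q$. \qed

\begin{thebibliography}{99}

\bibitem{AD} R. Abraham and J.-F. Delmas. Asymptotic properties of expansive Galton-Watson trees. \emph{Electron. J. Probab.}, 24, 2019.

\bibitem{Dh} D. Dhar. Self-avoiding random walks: some exactly soluble cases. \emph{J. Math. Phys.}, 19:5--11, 1978.

\bibitem{Du} S. Dubuc. Probl\`emes relatifs \`a l'it\'eration de fonctions sugg\'er\'es par les processus en cascade. \emph{Ann. Inst. Fourier}, 21:171--251, 1971.

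\bibitem{DS} S. Dubuc and E. Seneta. The local limit theorem for the Galton-Watson process. \emph{Ann. Probab.}, 4:490--496, 1976.

\bibitem{GW} P. J. Grabner and W. Woess. Functional iterations and periodic oscillations for simple random walk on the Sierpi\'nski graph. \emph{Stochastic Process. Appl.}, 69:127--138, 1997.

\bibitem{HS} T. Hara and G. Slade. Self-avoiding walk in five or more dimensions. I. The critical behaviour. \emph{Comm. Math. Phys.}, 147:101--136, 1992.

\bibitem{Ha} T. E. Harris. Branching processes. \emph{Ann. Math. Statist.}, 19:474--494, 1948.

\bibitem{HH} K. Hattori and T. Hattori. Self-avoiding process on the Sierpinski gasket. \emph{Probab. Theory Related Fields}, 88:405--428, 1991.

\bibitem{HHK} K. Hattori, T. Hattori and S. Kusuoka. Self-avoiding paths on the pre-Sierpinski gasket. \emph{Probab. Theory Related Fields}, 84:1--26, 1990.

\bibitem{HHK3} K. Hattori, T. Hattori and S. Kusuoka. Self-avoiding paths on the three-dimensional Sierpinski gasket. \emph{Publ. Res. Inst. Math. Sci.}, 29:455--509, 1993.

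\bibitem{HK} T. Hattori and S. Kusuoka. The exponent for the mean square displacement of self-avoiding random walk on the Sierpinski gasket. \emph{Probab. Theory Related Fields}, 93:273--284, 1992.

\bibitem{HT} T. Hattori and T. Tsuda. Renormalization group analysis of the self-avoiding paths on the $d$-dimensional Sierpi\'nski gasket. \emph{J. Stat. Phys.}, 109:39--66, 2002.

\bibitem{MS} N. Madras and G. Slade. \emph{The self-avoiding walk}. Birkh\"auser, 1993.

\bibitem{Od} A. M. Odlyzko. Periodic oscillations of coefficients of power series that satisfy functional equations. \emph{Adv. Math.}, 44:180--205, 1982.

\bibitem{RTV} R. Rammal, G. Toulouse and J. Vannimenus. Self-avoiding walks on fractal spaces: exact results and Flory approximation. \emph{J. Physique}, 45:389--394, 1984.

\bibitem{SD} Sumedha and D. Dhar. Quenched averages for self-avoiding walks and polygons on deterministic fractals. \emph{J. Stat. Phys.}, 125:55--76, 2006.

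\end{thebibliography}

\end{document}
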